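\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\title{IFFT-equivariant quantizations on irreducible bundles: the complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Or}{\mathfrak{O}^{(n)}}
\newcommand{\Sy}{\mathfrak{S}^{(n)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\len}{\operatorname{len}}
\newcommand{\half}{\tfrac12}
\begin{document}
\begin{abstract}
Quantizations equivariant under an IFFT-algebra are known to exist for generic values of the shift. For every such algebra, every pair of irreducible bundles and every pair of density weights, we decide whether an equivariant quantization exists and whether it is unique. The critical shifts are given in closed form, and the quantizations that survive at a critical shift are listed. The proof shows that existence amounts to the diagonalizability of the Casimir operator, and then reduces the rank of the algebra to one or two.
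\end{abstract}
\maketitle
\noindent Math. Classification (AMS 2020): 17B10, 17B66, 22E46, 53D55.

\section{Introduction}
A quantization assigns to each symbol a differential operator of which it is the principal symbol. Duval, Lecomte and Ovsienko found that equivariance under the projective or the conformal algebra singles out one such assignment \cite{lo,dlo}. Their operators map $\lambda$-densities to $\mu$-densities, and the construction breaks down at some \emph{critical} values of the shift $\delta=\mu-\lambda$.

Boniver and Mathonet \cite{bm} carried the problem over to IFFT-algebras. They obtained a quantization whenever certain eigenvalues of the Casimir operator are distinct, and showed that this holds at $\delta=0$ for the symplectic and orthogonal algebras. Hansoul \cite{han} treated tensor bundles in the projective case. \v Cap and \v Silhan \cite{cs} then covered all IFFT-algebras and all irreducible bundles, outside a finite set of shifts in each order.

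These conditions are only sufficient. Michel \cite{mic} proved that unique existence fails exactly when an invariant operator lowers the degree of symbols. A quantization may still exist in that case, for \emph{resonant} weights. On densities these were determined by Lecomte \cite{lec} in the projective case and, after work of \v Silhan \cite{sil}, by Michel in the conformal case. Michel left the general question open: \emph{for which IFFT-algebras, irreducible bundles and weights does an equivariant quantization exist?}

Theorem~\ref{main}, stated in Section~\ref{s.def}, answers it. As in \cite{bm}, we work on the flat model and quantize symbols of all orders. Following Kroeske \cite{kro}, the problem is expressed through a tensor product of two generalized Verma modules. For $sl(2)$ such products are described in \cite{kp,mur}, and a criterion for the complete reducibility of products of simple modules is given in \cite{mud}.

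In Section~\ref{s.obs} we make the Casimir method of \cite{dlo,bm} necessary and sufficient. Section~\ref{s.red} compares an algebra with algebras of smaller rank, by a construction close to the generalized Whittaker models of \cite{yam}. The classification is proved in Section~\ref{s.proof}. Section~\ref{s.ex} applies it to the operators of a bundle into itself.

\section{Definitions and notations}\label{s.def}
\subsection{Equivariance algebras}
Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be a complex IFFT-algebra, that is, a simple Lie algebra with such a grading, and set $\p=\g_0\oplus\g_1$. We choose positive roots containing the set $\Delta_1$ of roots of $\g_1$. The roots of $\g_0$ are called \emph{compact}. Dominance and highest weights refer to $\g_0$, and the \emph{components} of a module are the highest weights of its irreducible $\g_0$-submodules.

Let $\theta$ be the highest root, with $(\theta,\theta)=2$, and $\theta'$ the highest short root ($\theta'=\theta$ if there is a single root length). With $\rho$ the half sum of the positive roots, we put
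\[
n_\beta(\nu)=\langle\nu+\rho,\beta^\vee\rangle,\qquad h=n_\theta(0)+1 ,
\]
and call $n_\theta(\nu)$ the \emph{level} of $\nu$. We fix dual root vectors $e_\beta\in\g_1$ and $f_\beta\in\g_{-1}$, view $S(\g_{-1})$ as the polynomials on $\g_1$, and write $\partial_\beta=\partial/\partial f_\beta$.

Let $\gamma_1$ be the simple root in $\Delta_1$ and $\omega$ its fundamental weight. Let $\gamma_{i+1}$ be the lowest root of $\Delta_1$ orthogonal to $\gamma_1,\dots,\gamma_i$. The sequence stops at $\gamma_r$, and $r$ is the \emph{rank}. The number of roots of $\Delta_1$ orthogonal to $\gamma_1,\dots,\gamma_{r-1}$ is denoted by $b+1$, and $\g$ is of \emph{tube type} if $b=0$. The components of $S(\g_{-1})$ are the weights $-\sum k_i\gamma_i$ with $k_1\ge\dots\ge k_r\ge0$, each occurring once \cite{sch}. They lie in the span of a subdiagram of tube type, whose highest root is $\gamma_r$.

\subsection{Quantizations and Verma modules}
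Let $E,F$ be finite-dimensional irreducible $\g_0$-modules, and let $K$, of weight $h\omega$, be the top exterior power of $\g_1$. We consider the differential operators from sections of $E\otimes K^\lambda$ to sections of $F\otimes K^\mu$. Sections are holomorphic on $\g_{-1}$, or smooth on a real form of it. An \emph{equivariant quantization} is a $\g$-equivariant right inverse of the principal symbol in every order. Such a map is itself a differential operator \cite[Section 2]{mic}.

For a $\p$-module $Y$, set $M(Y)=U(\g)\otimes_{U(\p)}Y=S(\g_{-1})\otimes Y$. We write $M(\nu)$ if $Y$ is irreducible with highest weight $\nu$. In that case $\xi\in\g_1$ acts by
\begin{equation}\label{e.act}
\xi=\half\sum[[\xi,f_\beta],f_{\beta'}]\,\partial_\beta\partial_{\beta'}+\sum[\xi,f_\beta]\,\partial_\beta ,
\end{equation}
where the last brackets act on $Y$. A vector killed by $\g_1$ is \emph{singular}. Put
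\[
E_1=E^*\otimes K^{-\lambda},\qquad E_2=F\otimes K^{\mu-1},\qquad X=M(E_1)\otimes E_2 ,
\]
and let $\Lambda_1,\Lambda_2$ be the highest weights of $E_1,E_2$. The $\p$-module $X$ is graded by $X_k=S^k(\g_{-1})\otimes E_1\otimes E_2$, and $M(X)\cong M(E_1)\otimes M(E_2)$.

Formal transposition turns a quantization of the symbols of order $k$ into an invariant bilinear operator from the sections of $E_1^*$ and $E_2^*$ to those of $X_k^*$. Such operators correspond to homomorphisms $M(X_k)\to M(E_1)\otimes M(E_2)$, see \cite{kro}. The principal symbol is read off modulo the image of $\g_{-1}$. Thus equivariant quantizations are the families of sections of the projections $M(X_{\le k})\to M(X_k)$. We call the pair $(E_1,E_2)$ \emph{quantizable} if there is one.

\subsection{The classification}
The \emph{type} of an irreducible $\g_0$-module is its highest weight modulo $\C\omega$. It is written with the fundamental weights $\omega_j$ in Bourbaki's numbering, except in two cases.
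\begin{itemize}
\item For $sl(p+q)$, the highest weight is $(z-\pi_p,\dots,z-\pi_1\,|\,\sigma_1,\dots,\sigma_q)$ with partitions such that $\pi_p=\sigma_q=0$, and the type is $(\pi,\sigma)$. The number of parts of $\sigma$ is $\len\sigma$, and $u(\sigma)$ of them equal $1$.
\item For the conformal algebra $so(d+2)$, the type is a highest weight $(\ell_1,\ell_2,\dots)$ of $so(d)$.
\end{itemize}
As in \cite{bm}, $\Sy$ and $\Or$ are $sp(2n)$ and $so(2n)$ with $\g_0=gl(n)$. The following table lists the IFFT-algebras. It defines an integer $\kappa$ for each type, and the \emph{pure} types. We set $\kappa=0$ for the type $0$.

\begin{center}\small
\begin{tabular}{lcll}
$\g$ & $h,\ b$ & $\kappa$ & pure types\\ \hline
$sl(p+q)$, $p\le q$ & $p+q,\ q-p$ & $\min(b,\len\sigma)$ & $\pi=\emptyset$ or $\len\sigma\le b$\\
$so(d+2)$, $d=3$ or $d\ge5$ & $d,\ 0$ & $0$ & $(k,\dots,k,\pm k)$; $k\le\half$ if $d$ is odd\\
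$\Sy$, $n\ge3$ & $n+1,\ 0$ & $0$ & $0$, $\omega_j$\\
$\Or$, $n\ge6$ even & $2n-2,\ 0$ & $0$ & $k\omega_1$, $k\omega_{n-1}$\\
$\Or$, $n\ge5$ odd & $2n-2,\ 2$ & $1$ for $k\omega_1$, else $2$ & $k\omega_1+k'\omega_{n-1}$, $k\omega_{n-2}+k'\omega_{n-1}$\\
$\mathfrak e_6$, $\gamma_1=\alpha_1$ & $12,\ 4$ & $3$ for $k\omega_3$, else $4$ & $k\omega_3+k'\omega_6$, $k\omega_5+k'\omega_6$\\
$\mathfrak e_7$, $\gamma_1=\alpha_7$ & $18,\ 0$ & $0$ & $0$
\end{tabular}
\end{center}

For a module of highest weight $\Lambda$ we put $t=n_\theta(\Lambda)-\half(h+b)$ and $m=t+\kappa$. The values for $E_i$ are $t_i,\kappa_i,m_i$. For pure modules, $m=0$ is the first reduction point of \cite{ehw}, but we shall not use this. The numbers
\[
s=n_\theta(\Lambda_1+\Lambda_2)=t_1+t_2+b+1,\qquad s'=n_{\theta'}(\Lambda_1+\Lambda_2)
\]
depend on $\lambda,\mu$ only through $\delta$. We say that $\delta$, or the pair $(E_1,E_2)$, is \emph{critical} if
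\[
s\in\Z_{>0}\ \text{ and }\ m_1+m_2\ge0,\qquad\text{or}\qquad s\notin\Z\ \text{ and }\ s'\in\Z_{>0}.
\]

\begin{thm}\label{main}
If $\delta$ is not critical, there is exactly one equivariant quantization. If $\delta$ is critical, a quantization is never unique, and it exists if and only if one of the following holds, possibly after exchanging $E_1$ and $E_2$.

\smallskip\noindent
{\rm(A)} $E_1$ and $E_2$ are pure and $m_1=m_2=0$.

\smallskip\noindent
{\rm(B)} $E_2$ has type $0$, and $(m_1,m_2)=(\lceil e/2\rceil,\lfloor e/2\rfloor)$ for an integer $e\ge1$ allowed below.
\begin{center}\small\rm
\begin{tabular}{lll}
$\g$ & type of $E_1$ & $e$\\ \hline
$sl(1+q)$ & $0$ & any\\
$sl(p+q)$, $p\ge2$ & $0$, or that of $\g_1$ if $p=q$ & $1$\\
$so(d+2)$, $d\ge5$ & $(1,0,\dots,0)$ & $1$\\
$so(d+2)$ & $j$ entries $\pm1$, then zeros & odd, $\le j-2$\\
$so(d+2)$, $d$ even & $0$ or $(\half,\dots,\pm\half)$ & $\le d/2-2$\\
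 & any pure type & $1$\\
$so(d+2)$, $d$ odd & $0$ & $\le d-3$\\
 & $(\half,\dots,\half)$ & $\le d-2$\\
$\Or$, $n$ even & $0$, $k\omega_1$, $k\omega_{n-1}$, $\omega_j$ & $1$\\
$\Or$, $n$ odd & $0$ & $1$\\
$\mathfrak e_6$ & $0$ & $\le2$\\
$\mathfrak e_7$ & $0$ & $\le3$\\
 & $\omega_1$, $\omega_6$ & $1$
\end{tabular}
\end{center}

\noindent
{\rm(C)} $m_1=0$, $\kappa_1>0=\kappa_2$, and $m_2$ is a positive integer allowed below.
\begin{center}\small\rm
\begin{tabular}{lll}
$\g$ & type of $E_1$ & $m_2$\\ \hline
$sl(1+q)$ & $(\emptyset,\sigma)$ & $\le\max(1,u(\sigma))$\\
$sl(p+q)$, $p\ge2$ & $(\emptyset,\sigma)$ with $\len\sigma=q-1$ & $\le u(\sigma)-p+1$\\
$\Or$, $n$ odd & $\omega_1$, $\omega_{n-2}$, $k\omega_{n-1}$ & $1$\\
$\mathfrak e_6$ & $\omega_5$, $k\omega_6$ & $1$\\
 & $\omega_3$, $\omega_6$ & $\le2$
\end{tabular}
\end{center}

\noindent
{\rm(D)} $\g=so(d+2)$ with $d$ odd, and
\begin{itemize}
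\item either $E_2$ has integer type, $n_{\theta'}(\Lambda_2)=2$, and $\Lambda_1$ is the highest weight of the trivial or the standard representation of $\g$;
\item or $E_2$ has half-integer type, $n_{\theta'}(\Lambda_2)=1$, and $\Lambda_1$ is the highest weight of the trivial or the spin representation of $\g$.
\end{itemize}

\noindent
{\rm(E)} $\g=\Sy$, $m_1=\half$, and
\begin{itemize}
\item either $E_1$ has type $0$ or $\omega_j$ $(j\ge2)$, $m_2\in\N$, and $E_2$ has type $(2m_2+1)\omega_1$;
\item or $E_1$ has type $0$, $m_2=0$, and $E_2$ has type $0$, $\omega_j$ $(j\ge2)$ or $k\omega_{n-1}$.
\end{itemize}
\end{thm}

\section{Detecting obstructions}\label{s.obs}
\subsection{The Casimir operator}
Let $Y=\bigoplus_{k\ge0}Y_k$ be a $\p$-module graded by the decreasing eigenvalues of the Euler element, each $Y_k$ being a finite-dimensional semisimple $\g_0$-module. Direct sums of such modules are allowed too. We say that $M(Y)$ \emph{splits} if every projection $M(Y_{\le k})\to M(Y_k)$ has a section.

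Let $c$ act on each component $\nu$ of $Y$ by $\half|\nu+\rho|^2$. Thus $\nu$ and $\nu+j\beta$, with $j\ne0$, have the same eigenvalue exactly when $n_\beta(\nu)=-j$. Regard $M(Y)$ as the polynomial maps $y:\g_1\to Y$. Up to normalization and a constant, its Casimir operator is
\[
(\mathcal Cy)(\xi)=(c+\xi)\,y(\xi).
\]

\begin{prop}\label{casimir}
The following are equivalent: $M(Y)$ splits; $\mathcal C$ is diagonalizable; $c+\xi$ is diagonalizable on $Y$ for every $\xi\in\g_1$.
\end{prop}
\begin{proof}
We may assume that $Y$ has finite dimension. Both $\mathcal C$ and $c+\xi$ are triangular with diagonal $c$. Each is diagonalizable exactly when it is killed by the minimal polynomial of $c$, so the last two conditions agree. They follow from the first.

Assume that $\mathcal C$ is diagonalizable, and twist $Y$ by the character $\tau\omega$. Up to a scalar, $c$ changes by $-k\tau$ on $Y_k$. For small $\tau\neq0$, eigenvalues in different degrees are therefore distinct. An eigenvector $y\in Y_k$ of $c$, with eigenvalue $a(\tau)$, is then the leading term of a unique eigenvector $y(\tau)$ of $\mathcal C$. This vector is singular, since $a(\tau)$ is not an eigenvalue on $M(Y_{<k})$.

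It suffices to show, by induction on $k$, that $y(\tau)$ is regular at $0$. The induction hypothesis decomposes $M(Y_{<k})$, holomorphically in $\tau$, into modules $M(\nu)$ with eigenvalues $a_\nu(\tau)$. Write accordingly $(\mathcal C-a)y=\sum y_\nu(\tau)$. Then
\[
y(\tau)=y+\sum\frac{y_\nu(\tau)}{a(\tau)-a_\nu(\tau)} .
\]
Each denominator has at most a simple zero at $0$. If it vanishes there, so does $y_\nu$, because the image of the diagonalizable operator $\mathcal C-a(0)$ has no component in its kernel.
\end{proof}

In particular, splitting passes to subquotients. The next lemma is our source of necessary conditions.

\begin{lem}\label{test}
Assume that $M(Y)$ splits. Let $v\in Y$ be an eigenvector of $c$, let $\Pi$ be the projection onto its eigenspace, and let $\xi\in\g_1$. Then $\Pi\xi v=0$. If $\xi v$ is an eigenvector of $c$, then $\Pi\xi^2v=0$. In particular $e_\theta^nv=0$ for every highest weight vector $v$ of level $-n$, with $n=1,2$.
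\end{lem}
\begin{proof}
We may take $v$ homogeneous, with eigenvalue $a$. It is the leading term of an eigenvector $v+v_1+v_2+\cdots$ of $c+\xi$, so $(a-c)v_1=\xi v$ and $(a-c)v_2=\xi v_1$. The first equation gives $\Pi\xi\Pi=0$, and the second then gives the claim on $\xi^2$. Finally, $e_\theta$ preserves highest weight vectors.
\end{proof}

\subsection{Links}
A \emph{link} of $Y$ is a pair $(\nu',\nu)$ of distinct components with a non-zero homomorphism $M(\nu')\to M(\nu)$. Its members $\nu$ and $\nu'$ are \emph{upper} and \emph{lower} respectively. We locate links with Jantzen's formula \cite{jan}, \cite[Section 9.13]{hum}. The proper terms of the Jantzen filtration of $M(\nu)$ have total character
\begin{equation}\label{e.jan}
\sum_{\beta\in\Delta_1,\ n_\beta(\nu)\in\Z_{>0}}[\,s_\beta(\nu+\rho)\,].
\end{equation}
Here $[x]=0$ if $x$ is orthogonal to a compact root, and $[w(\nu'+\rho)]=\det(w)\operatorname{ch}M(\nu')$ for $\nu'$ dominant and $w$ in the Weyl group of $\g_0$. The sum vanishes exactly when $M(\nu)$ is simple.

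\begin{lem}\label{links}
Assume that each link $(\nu',\nu)$ of $Y$ has one of the following properties.
\begin{itemize}
\item[(a)] Some $\p$-submodule contains every copy of $\nu'$ and no copy of $\nu$.
\item[(b)] There is a subspace $U\subset\g_1$ on which no non-zero polynomial of weight $\nu'-\nu$ vanishes, such that for $\xi\in U$ each highest weight vector of weight $\nu'$ is a sum of eigenvectors of $c+\xi$.
\end{itemize}
Then $M(Y)$ splits.
\end{lem}
\begin{proof}
Otherwise take $k$ minimal such that the nilpotent part of $\mathcal C$ on $M(Y_{\le k})$ is not zero. It maps some highest weight vector $v\in Y_k$, of weight $\nu'$, to a non-zero singular vector $y\in M(Y_{<k})$. Let $l$ be minimal with $y\in M(Y_{\le l})$. The image of $y$ in $M(Y_l)$ has a non-zero part $y_\nu$ in some $M(\nu)$, and $(\nu',\nu)$ is a link.

Property (a) is impossible, since the nilpotent part preserves submodules. Next, $y(\xi)$ is the nilpotent part of $c+\xi$ applied to $v$, so (b) gives $y|_U=0$. But the highest weight vector $y_\nu$ has a non-zero coefficient along the highest weight vector of $\nu$, and this coefficient is a polynomial of weight $\nu'-\nu$.
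\end{proof}

\begin{lem}\label{unique}
Fix $\delta$. If there is a quantization for every $\lambda$, it is unique, and $M(\nu)$ is simple for every component $\nu$ of $X$. If there is none for some $\lambda$, a quantization is never unique.
\end{lem}
\begin{proof}
The components of $X$ depend only on $\delta$, and a quantization is unique exactly when $X$ has no link. The second claim thus follows from Lemma~\ref{links}.

For the first, choose $\lambda$ such that $M(E_1)$ is simple, hence coinduced. By Frobenius reciprocity, the singular vectors of $M(E_1)\otimes M(E_2)$ form a $\g_0$-module isomorphic to $X$. In $\bigoplus M(X_k)$ the generators already account for all of these, so no summand has another singular vector.
\end{proof}

\section{Reducing the rank}\label{s.red}
\subsection{Truncation}
A connected subdiagram containing $\gamma_1$ defines an IFFT-subalgebra, and the restrictions of $\Lambda_1,\Lambda_2$ define the \emph{truncated pair}.

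\begin{lem}\label{trunc}
Truncation preserves quantizability. A pair of type $0$ is quantizable if and only if its truncation to the subdiagram with highest root $\gamma_r$ is. That truncation has the same $t_1,t_2$.
\end{lem}
\begin{proof}
Keep the weights that differ from $\Lambda_1+\Lambda_2$ by roots of the subdiagram. This turns $X$ and $M(X)$ into their analogues for the subalgebra, and changes $c$ by a constant. Proposition~\ref{casimir} gives the first claim. In type $0$ all components of $X$ are kept, and a vector of such a weight is singular for $\g$ if it is singular for the subalgebra. The value of $h$ for that subalgebra is $h-b$.
\end{proof}

\subsection{Members}
Fix $0\le j<r$ and put $H=\gamma_1^\vee+\dots+\gamma_j^\vee$. It takes the values $0,1,2$ on $\Delta_1$ and $0,-1$ on positive compact roots. The roots of $\Delta_1$ that vanish on $H$ form a set $\Delta_1^\flat$. Together with their opposites they generate an IFFT-algebra $\g^\flat$ of rank $r-j$, with the same $\theta$ and $b$. Let $\n$ be the $(-1)$-eigenspace of $H$ in $\g_0$. It is abelian and commutes with $\g_1^\flat$.

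Put $\eta=\sum_{i\le j}e_{\gamma_i}$ and $\eta^-=\sum_{i\le j}f_{\gamma_i}$. For $\xi\in\g_1^\flat$, let $Q_\xi\in S^2(\n)$ be the quadratic form
\[
Q_\xi(z)=-\half\big(\xi,[z,[z,\eta^-]]\big)
\]
on the $1$-eigenspace of $H$ in $\g_0$. We write $Q_\theta$ for $\xi=e_\theta$. Let $\chi$ be half the sum of the $\beta\in\Delta_1$ with $\beta(H)=1$, viewed as a character of $\g_0^\flat$. We make $\hat E_i=E_i\otimes\chi$ a $\p^\flat$-module by letting $\xi$ act as $(-1)^iQ_\xi$.

The irreducible $\g_0^\flat$-submodules of $\hat E_i$ are the \emph{members} of $E_i$. The \emph{depth} of a weight $\nu$ of $E_i$ is $(\Lambda_i-\nu,\theta)$. The largest depth is the \emph{width} $w_i$, and the depth of a member is that of its highest weight.

The $(-1)$-eigenspace of $H$ in $\g$ is a $\g^\flat$-module, and the $2$-eigenspace commutes with $\g^\flat$. Hence $\rho$ restricts to $\rho^\flat+2\chi$, and a member $G$ of $E_i$ satisfies
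\begin{equation}\label{e.depth}
t(G)=t_i-\operatorname{depth}G .
\end{equation}

\begin{prop}\label{peirce}
The operators $c+\xi$, for $\xi\in\g_1^\flat$, are all diagonalizable on the space $X^\n$ of $\n$-invariants if and only if the module induced from $Y=M^\flat(\hat E_1)\otimes\hat E_2$ to $\g^\flat$ splits.
\end{prop}
\begin{proof}
View $v\in X^\n$ as a polynomial map $\g_1\to E_1\otimes E_2$, and let $Rv\in Y$ be its restriction to $\eta+\g_1^\flat$. Since $(\eta,H,\eta^-)$ is an $sl(2)$-triple, $\operatorname{ad}\eta$ maps $\n$ bijectively onto the $1$-eigenspace of $H$ in $\g_1$. So a generic point of $\g_1$ loses its component in that eigenspace under a unique element of $\exp\n$. This element is rational, with a denominator that depends only on the component of eigenvalue $2$ and does not vanish at $\eta$. Hence $R$ is onto.

We claim that $R$ commutes with $\xi\in\g_1^\flat$. Let $a,a'$ range over the roots of $\Delta_1$ with value $1$ on $H$, and $\beta$ over $\Delta_1^\flat$. Define $N_a,P_a\in\n$ and a symmetric matrix $B$ by
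\[
N_a=[\xi,f_a],\qquad(\eta,[P_a,f_{a'}])=\delta_{aa'},\qquad B_{aa'}=(\eta,[N_a,f_{a'}]).
\]
Then $N_a=\sum B_{aa'}P_{a'}$, and the substitution $z=[f,\eta]$ shows that $Q_\xi=\half\sum B_{aa'}P_aP_{a'}$. Superscripts will indicate actions on $E_1$ or $E_2$.

On $\eta+\g_1^\flat$, invariance under $P_a$ reads $\partial_av=-(P_a^{(1)}+P_a^{(2)})v$. Apply $\partial_a$ to the invariance under $N_a$, sum over $a$, and restrict. This gives
\[
\sum B_{aa'}\partial_a\partial_{a'}v=2\sum\chi([\xi,f_\beta])\partial_\beta v-\sum(N_a^{(1)}+N_a^{(2)})\partial_av .
\]
By \eqref{e.act}, $R\xi v$ is therefore the action of $\xi$ in $M^\flat(E_1\otimes\chi)$ on $Rv$, plus
\[
\half\sum(N_a^{(1)}-N_a^{(2)})\partial_av=(Q_\xi^{(2)}-Q_\xi^{(1)})Rv .
\]
This proves the claim.

Let $L$ be the connected group generated by the centralizer of $H$ in $\g_0$. On an $L$-submodule of $X^\n$ with highest weight $\nu$, split $\nu+\rho$ into its parts along and orthogonal to the roots of $\g^\flat$. Then $c=c^\flat+c'$, where $c^\flat$ is the operator of $\g^\flat$ for the action twisted by $2\chi$, and $c'$ is diagonalizable and commutes with $c^\flat+\xi$. We may thus replace $c$ by $c^\flat$, and diagonalizability passes to the quotient $Y$.

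Conversely, assume that $c^\flat+\xi$ is diagonalizable on $Y$ for all $\xi$. Let $\phi$ be the minimal polynomial of $c^\flat$ on $X_{\le k}^\n$. For $v$ in that space, $\phi(c^\flat+\xi)v$ vanishes on $\eta+\g_1^\flat$. It also vanishes on the translates of this set by $L$ and $\exp\n$, which are dense in $\g_1$.
\end{proof}

A link is \emph{inner} if $\nu'(H)=\nu(H)$. The module induced from $Y$ is $M^\flat(\hat E_1)\otimes M^\flat(\hat E_2)$, so Lemma~\ref{links}(b) with $U=\g_1^\flat$ yields the following.

\begin{cor}\label{members}
If $(E_1,E_2)$ is quantizable, so is every pair of members. The converse holds if both $M^\flat(\hat E_i)$ split and all links of $X$ are inner.
\end{cor}

\begin{lem}\label{inner}
If $n_\beta(\nu)\le0$ for all $\beta\in\Delta_1\setminus\Delta_1^\flat$, every link with upper member $\nu$ is inner.
\end{lem}
\begin{proof}
The hypothesis says that $(\nu+\rho,\gamma)\ge0$ for all roots with $\gamma(H)<0$. This condition, and the value on $H$, are preserved by the reflections that fix $H$. Each non-zero term of \eqref{e.jan} is obtained and made dominant by such reflections. We conclude by induction on the length of $M(\nu)$.
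\end{proof}

Unless otherwise stated, $j=r-1$, so that $\g^\flat=sl(b+2)$ is projective. In tube type we shall also use $j=r-2$ and speak of \emph{conformal members}. Then $\g^\flat=so(d+2)$, with $d=3,4,6,10$ for $\Sy$, $sl(2p)$, $\Or$ and $\mathfrak e_7$.

\subsection{The meaning of the table}
We use Cartan products of irreducible $\g_0$-modules. A product of $\g_0^\flat$-highest weight vectors is another one, depths add, and $\kappa$ is the largest of the values for the factors.

\begin{lem}\label{pure}
The integer $\kappa(E)$ is the largest value of $\kappa$ on the members of $E$, and it is attained at depth $0$. The module $E$ is pure if and only if $Q_\theta$ kills its $\g_0^\flat$-highest weight vectors of depth $2$. In tube type, $Q_\theta=0$ on a pure module, while on any other one $Q_\theta$ is non-zero at each depth from $2$ to the width.
\end{lem}
\begin{proof}
The element $Q_\theta$ is a sum of terms $Q^i$ of weights $\theta-\gamma_i$, $i<r$. In tube type they are conjugate under $L$. The transpose of $Q^i$ commutes with the abelian algebra opposite to $\n$, which raises the depth by one and kills only vectors of maximal depth. Hence $Q^i$ is either zero, or non-zero at each depth from $2$ to the width. We now go through the table.

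For $sl(p+q)$, the members are indexed by an integer $0\le i\le\pi_1$ and a dominant weight $\sigma'$ with
\begin{equation}\label{e.GT}
\sigma_l\ge\sigma'_l\ge\sigma_{l+p-1}\qquad(1\le l\le b+1).
\end{equation}
The depth is $i+\sigma'_{b+1}$, and $\kappa$ counts the entries larger than $\sigma'_{b+1}$. Each $Q^i$ is a product of root vectors of $sl(p)$ and $sl(q)$. So a highest weight vector of depth $2$ survives exactly when $i=1$ and $\sigma'_{b+1}=1$ are both allowed.

For $so(d+2)$, $Q_\theta$ is the highest weight vector of the traceless part of the symmetric tensor $J_{aa'}=\sum_l(M_{al}M_{a'l}+M_{a'l}M_{al})$, where the $M_{al}$ are the usual generators of $so(d)$. It vanishes exactly when $J_{aa}$ is scalar, that is, when the Casimir operator of $so(d-1)$ is scalar on $E$. The interlacing rule gives the stated types.

In the other tube cases $Q^{r-1}$ lies in the conformal subalgebra, so it vanishes exactly when all conformal members are pure. For $\Sy$ this means width at most $1$. For $\Or$ it means that among any four entries of the highest weight three are equal. For $\mathfrak e_7$, restrict to the two subdiagrams $D_5$ of $E_6$: the type must be $k\omega_2$. It is then conjugate to $k$ times a root of $D_5$, so $k=0$.

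For $\Or$ with $n$ odd and highest weight $\ell$, the members are the dominant $(\nu_1,\nu_2,\nu_3)$ with $\ell_i\ge\nu_i\ge\ell_{i+n-3}$. Such a member has $\kappa=2$ if $\nu_2>\nu_3$, and $\kappa=1$ if $\nu_1>\nu_2=\nu_3$. For the types listed as pure, no member starts with $(\ell_1-1,\ell_2-1)$, as is needed for $Q_\theta$ not to vanish. Any other type contains $\omega_k$ with $2\le k\le n-3$, or $\omega_1+\omega_{n-2}$. Let $v_i$ be the basis of $\C^n$ and $e_{il}$ the matrix units. One of the $Q^i$ is proportional to $e_{14}e_{25}-e_{15}e_{24}$. It does not kill $v_4\wedge\dots\wedge v_{k+3}$, nor $v_4\cdot(v_1\wedge v_4\wedge\dots\wedge v_n)$. Cartan products give the general case.

For $\mathfrak e_6$, use the weights $\pm\eps_i$ and basis $v_i,\bar v_i$ of $\C^{10}$, with $\theta$ restricting to $\omega_2=(\half,\dots,\half)$. The compact simple roots of $\g^\flat$ are $\alpha_6,\alpha_5,\alpha_4,\alpha_2$, and the last non-zero label in this order gives $\kappa=1,2,3,4$. The members of three fundamental types have the following values of $(\kappa,\operatorname{depth})$:
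\begin{equation}\label{e.e6}
\omega_6:\ (1,0),(4,0);\qquad\omega_3:\ (0,0),(3,0),(1,1);\qquad\omega_5:\ (2,0),(4,0),(3,1),(0,1).
\end{equation}
The types $\omega_2$ and $\omega_4$ also have a member $(4,0)$. The type $k\omega_3$ is a quotient of $S(\wedge^2\C^5)$, so its members have labels at $\alpha_6,\alpha_4$ only. This gives $\kappa$.

Let $Z_{il}$ be the root vector for $\eps_i+\eps_l$. Then $Q_\theta$ is proportional to the Pfaffian $Z_{12}Z_{34}-Z_{13}Z_{24}+Z_{14}Z_{23}$. It does not kill the spinor of weight $\half(-1,-1,-1,-1,1)$ in $\omega_2$, nor $v_5\wedge\bar v_4\wedge\bar v_3$ in $\omega_4$. Nor does it kill the product of $v_5\wedge\bar v_4$ with the spinor of weight $\half(1,-1,-1,-1,1)$ in $\omega_5+\omega_3$. So only the listed types can be pure.

For these types, the highest weight vector is killed by the transposes $Z_{il}^t$ with $i,l\in\{3,4,5\}$, or by $Z^t_{25},Z^t_{35},Z^t_{45}$. A generic $GL(5)$-translate $v$ is thus killed by a subspace which, modulo the $Z_{i5}^t$, is maximal isotropic for the Pfaffian. Hence $Q_\theta^tv\in\sum Z_{i5}^tE$. Such $v$ span depth $0$, so $Q_\theta$ kills every vector of depth $2$ killed by the $Z_{i5}$.
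\end{proof}

\section{Proving the classification}\label{s.proof}
We show that the non-critical pairs and those in (A)--(E) are exactly the quantizable ones. The lists allow finitely many $\lambda$ for each $\delta$, so Lemma~\ref{unique} then gives the statements on uniqueness.

A root $\beta\in\Delta_1$ is conjugate to $\theta$ or $\theta'$ under the Weyl group of $\g_0$. For each component $\nu$ of $X$ it follows that $n_\beta(\nu)$ lies in $s-\N$ or $s'-\N$ accordingly. If neither $s$ nor $s'$ is a positive integer, $X$ has no link and we are done. Until Subsection~\ref{ss.half} we assume $s\in\Z_{>0}$.

\subsection{Projective algebras}
We first record two facts on $sl(p+q)$. The \emph{content} of a box in row $i$ and column $l$ is $l-i$. Write the components of $X$ as $(\pi,\sigma)$, with the fixed value $z=z_1+z_2=s+1-p-q$, no longer requiring $\pi_p=\sigma_q=0$. A link enlarges both diagrams, and equality of central characters means:
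\begin{equation}\label{e.cont}
\text{the added boxes of $\pi$ and of $\sigma$ match in pairs whose contents add up to $z$.}
\end{equation}
In $X$, the diagram $\sigma$ has at most $q'=p+\min(b,\kappa_1+\kappa_2)$ rows. So a link requires $z\ge2-p-q'$, which is criticality. \emph{Non-critical pairs are therefore quantizable.} If $m_1=m_2=0$, equality holds, and a link adds exactly the boxes $(p,1)$ and $(q',1)$. Such a link is inner.

Next let $E$ have type $(\emptyset,\sigma)$ and parameter $z=t+1-p$. In matrix coordinates, \eqref{e.act} becomes $\xi_{al}=\sum_{l'}(z\delta_{ll'}-e_{l'l})\partial_{al'}$, where $gl(q)$ acts on all of $M(E)$. Consequently:
\begin{equation}\label{e.box}
\text{$\g_1$ removes a box of content $\gamma$ from $\sigma$ as $(z-\gamma)$ times the derivative.}
\end{equation}
If $z$ is the content of a box outside $\sigma$, the components containing that box therefore form a $\p$-submodule in each of the cases used below, where no other box of that content can be present without it.

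\begin{prop}\label{proj}
Theorem~\ref{main} holds for $sl(1+q)$. In particular, a critical quantizable pair has $m_1,m_2\in\N$.
\end{prop}
\begin{proof}
Here $z=t_1+t_2$ and $\theta$ corresponds to the variable $f_q$. Let the pair be critical and quantizable.

Suppose $\kappa_1+\kappa_2\ge q$. A product of two columns, and then Cartan products, give a highest weight vector $w\in E_1\otimes E_2$ with $\sigma_q=1$. For $P$ of degree $s$ in $f_1,\dots,f_{q-1}$, the vector $Pw$ is generated under $gl(q-1)$ by highest weight vectors of level $-1$. So
\[
0=e_\theta(Pw)=-\sum_{l<q}\partial_lP\cdot e_{lq}^{(1)}w\qquad\text{for all }P .
\]
Then the $e_{lq}$ kill $w$ in each factor separately, which contradicts $\sigma_q=1$.

We may now truncate to $q=\kappa_1+\kappa_2+1$, which keeps the $t_i$ and $\kappa_i$. If $q=1$, then $e_\theta f^k=k(t_1-k+1)f^{k-1}$. Lemma~\ref{test} gives $t_1\in\{\lfloor z/2\rfloor,\lceil z/2\rceil\}$, which is (A) or (B).

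If $\kappa_1>0$, let $M'\subset M(E_1)$ be the sum of the components containing the box $(\kappa_1+1,1)$. There is a highest weight vector $w\in E_1\otimes E_2$ with exactly $q-1$ rows. Hence there is one, $v_0\in X_1$, with $\partial_\theta v_0=w$. The vector $v=f_1^{s-1}v_0$ has level $-1$, and lies in $M'\otimes E_2$ because it has $q$ rows. By \eqref{e.box},
\[
e_\theta v\equiv m_1f_1^{s-1}w\pmod{M'\otimes E_2}.
\]
The vector $f_1^{s-1}w$ is not in $M'\otimes E_2$: it has a non-zero term along the highest weight vector of $M(E_1)$ of type $\sigma+(s-1)\eps_1$. Thus $m_1=0$. If $\kappa_2>0$ as well, we are in (A).

Otherwise $m_2=s-1\in\N$. Let $u=u(\sigma)$. If $m_2>u\ge1$, truncation to $q=\kappa_1-u+1$ gives a critical pair with $m_1=-u-1$, which we have excluded. If $u=0$ and $m_2\ge2$, the highest weight vector of $M(E_1)$ of type $\sigma+(m_2-2)\eps_1+2\eps_q$ gives a vector of level $-1$. It involves $f_q$, so by \eqref{e.box} it is not killed by $e_\theta$. This leaves (C).

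Conversely, we check Lemma~\ref{links}(a). In (A) a link has its upper member in $X_0$ and its lower member in $M'\otimes E_2$. In (B) it joins degrees $k<k'$ with $k+k'=z+1$. Then $k\le t_1<k'$, and the degrees above $t_1$ form a submodule. In (C), a link starting in degree $k$ adds boxes of content at most $m_2-\kappa_1-k$. Apart from $(\kappa_1+1,1)$, the only such box outside $\sigma$ is $(\kappa_1+1,2)$, when $u=k=0$. So every link adds $(\kappa_1+1,1)$, and $M'\otimes E_2$ separates its members.
\end{proof}

\subsection{Consequences in every rank}
\emph{Necessary conditions.} Let the pair be quantizable. If $b>0$, let $w\in E_1$ be a $\g_0^\flat$-highest weight vector of depth $2$, and $w_2$ the highest weight vector of $E_2$. In the module $Y$ of Proposition~\ref{peirce}, $f_{\gamma_r}^{s-1}w\otimes w_2$ is a highest weight vector of level $-1$. Its image under $e_\theta$ is $-f_{\gamma_r}^{s-1}Q_\theta w\otimes w_2$. So \emph{both modules are pure if $b>0$}.

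If $b=0$, use instead $w\otimes w_2$ with $w$ of depth $s+1$. By Lemma~\ref{pure},
\begin{equation}\label{e.pw}
E_i\text{ is pure or has width at most }s .
\end{equation}
In particular both are pure if $s=1$.

Now apply Proposition~\ref{proj} to members of depth $0$ with the largest $\kappa$. They have the same $m_i$ and $\kappa_i$ as the $E_i$. So a critical quantizable pair either satisfies (A), or has the values $m_i,\kappa_i$ of (B) or (C) for $sl(b+2)$. Moreover:
\begin{equation}\label{e.gap}
\text{if $\kappa_2=0$, no member $G$ of $E_1$ has $-m_2\le m(G)<0$.}
\end{equation}

\emph{Sufficiency of {\rm(A)}.} Let $E_i$ be pure with $m_i=0$. Its members have $m\le0$ by \eqref{e.depth} and Lemma~\ref{pure}. By \eqref{e.cont}, a link of $\hat E_i$ starts at a member of depth $0$ with $\kappa=\kappa_i$, and adds the box $(\kappa_i+1,1)$. If $\kappa_i<b$, the result is not a member. If $\kappa_i=b$, it has depth $2$, and purity gives Lemma~\ref{links}(b) with $U=\C e_\theta$. Hence
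\begin{equation}\label{e.split}
M^\flat(\hat E_i)\text{ splits if $E_i$ is pure and }m_i=0 .
\end{equation}

In case (A), each pair of members is non-critical or satisfies (A). By Corollary~\ref{members} it remains to see that links are inner. This is known for $sl(p+q)$. For $s=1$ it follows from Lemma~\ref{inner}, with one exception: in $sp(2n)$, including $so(5)$, we may have $\nu+\rho=(1,0,\dots)$. But then the two terms of \eqref{e.jan} cancel.

For $\Or$ with $n$ odd and for $\mathfrak e_6$, the highest root of $\Delta_1\setminus\Delta_1^\flat$ is $\eps_1+\eps_4$ and $\theta-\alpha_2-\alpha_4-\alpha_3$ respectively. So by Lemma~\ref{inner}
\begin{equation}\label{e.small}
\text{all links are inner if $s\le2$ for $\Or$, $n$ odd, and if $s\le3$ for $\mathfrak e_6$.}
\end{equation}
This settles (A) for these algebras, except for pairs of type $0$. Those reduce to tube type by Lemma~\ref{trunc}.

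\emph{Non-critical pairs.} With $s\in\Z_{>0}$ they occur only if $b>0$, and only the last two algebras remain. Pairs of type $0$ truncate to pairs with $s\le0$, and the others have $s=1$. All pairs of members are non-critical, so $Y$ has no link by Lemma~\ref{unique}. Proposition~\ref{peirce}, \eqref{e.small} and Lemma~\ref{links}(b) give a quantization.

\subsection{Conformal algebras}\label{ss.conf}
In tube type, it remains to treat $s=e+1\ge2$. We may order the factors so that $t_1=\lceil e/2\rceil$ and $t_2=\lfloor e/2\rfloor$. By Proposition~\ref{proj}, the members of depths $i$ and $l$ satisfy $|t_1-i-t_2+l|\le1$ whenever $i+l\le e$. With \eqref{e.pw}, this leaves two cases:
\begin{equation}\label{e.w}
\begin{aligned}
&s\text{ is odd and }w_1,w_2\le1;\\
&s\text{ is even, }w_2=0,\text{ and either $w_1\le2$, or $s=2$ and $E_1$ is pure.}
\end{aligned}
\end{equation}
Suppose that \eqref{e.w} holds with $w_2=0$. Then all pairs of members are quantizable. Also $M^\flat(\hat E_1)$ splits, since either $Q_\theta=0$, or all members have $t\ge-1$ and there is no link. \emph{Such a pair is thus quantizable if its links are inner.}

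Let $\g=so(d+2)$, $d\ge3$ and $n=\lfloor d/2\rfloor$. Write $\nu+\rho=(x\,|\,y_1,\dots,y_n)$ with $y_i=\nu_i+d/2-i$. Then $\theta=\eps_0+\eps_1$, and the width of a type $\ell$ is $2\ell_1$. Identify $\g_{\pm1}$ with Euclidean $\C^d$, and put $f=f_{\gamma_1}$. If $E_2$ has type $0$, we take $X=M(E_2)\otimes E_1$. Then \eqref{e.act} reads
\begin{equation}\label{e.scal}
\xi=(t_2+1-d/2-\deg)\,\partial_\xi+\half\,\xi\,\Delta .
\end{equation}
On harmonic polynomials of degree $k$, this is $\partial_\xi$ times $\zeta_k=t_2+2-d/2-k$. We list the obstructions given by Lemma~\ref{test} and Lemma~\ref{trunc}.

(1) \emph{Two spinors, $s\ge3$.} Realize $E_1\otimes E_2$ in the Clifford algebra, where the action on $E_1$ is left multiplication. Suppose it contains the scalar $1$. Let $\beta$ be $\gamma_1$ plus a highest root of $so(d)$ acting non-trivially on $E_1$. The weight of $f^{s-1}\otimes1$ has $n_\beta=-1$, and $e_\beta$ maps this vector to a non-zero highest weight vector, which is impossible.

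If $E_1\otimes E_2$ consists of odd forms and $d\ge6$, let $v_i$ have weight $\eps_i$, with $v_1=f$. Take $\beta=\eps_0+\eps_3$ and $v=v_1^{s-3}(v_1\otimes v_2-v_2\otimes v_1)$. Again $n_\beta=-1$, and $e_\beta v$ is a non-zero multiple of $(s-1)v_1^{s-3}\otimes v_1\wedge v_2\wedge v_3$. For odd forms and $d=4$, truncation to $sl(3)$ gives a critical pair whose module with $\kappa=1$ has $m\ge1$, against Proposition~\ref{proj}.

From now on $E_2$ has type $0$.

(2) \emph{$E_1$ has exactly $j\ge2$ non-zero entries, of equal absolute value, and is not the spinor for odd $d$.} We may take them positive. Let $\beta=\eps_0+\eps_j$, and let $v_0\in X_1$ be the highest weight vector obtained by subtracting $\beta$. Suppose $k=s-j+1\ge1$. Then $v=f^{k-1}v_0$ is harmonic and has $n_\beta=-1$, and $\partial_\beta v$ is a non-zero highest weight vector. Since $\zeta_k\le-t_1<0$, this is impossible. So $s<j$.

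(3) \emph{$E_1=\C^d$, with $s$ even.} For $d=3$, the argument of (2) with $\beta=\eps_0$ and $k=s-1$ excludes every $s$, because $\zeta_k\notin\Z$. For $d\ge4$ and $s\ge4$, put $P=f^{s-2}$, $N=d+2s-6$, and let $q$ be the quadratic form. Consider the harmonic vector
\[
v=\sum_a\big(f_aP-q\,\partial_aP/N\big)\otimes f_a ,
\]
of type $(s-2,0,\dots)$, the $f_a$ being orthonormal. For $\xi$ of weight $\eps_2$ we have $\partial_\xi v=P\otimes\xi-\frac2N\,\xi\nabla P$. This is not proportional to $\nabla(\xi P)$, so it has a non-zero part of type $(s-2,1,0,\dots)$. That part has the same eigenvalue of $c$ as $v$, and $\zeta_{s-1}<0$. So $s=2$.

(4) \emph{$d$ odd.} If $E_1$ has type $0$ and $s\ge d-1$, or is the spinor and $s\ge d$, the truncation to $sl(2)$ is critical, but its $t_2$ is not an integer.

(5) \emph{$d$ even, $E_1$ of type $0$, and $k=s-d/2\ge0$.} Take a unit vector $\xi$ orthogonal to $f$. By \eqref{e.scal}, $\xi$ maps $qf^k$ to the harmonic polynomial $2t_2\,\xi f^k$, and then to $-2t_1t_2f^k$. The first and last vectors have the same eigenvalue of $c$. So $t_2=0$, which means $s=2$ and $d=4$.

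What remains is the list (B). For $d=4$ it is $s=2$ with $E_1$ of type $0$ or $\C^4$, and we treat this in the next subsection. In the other cases we show that links are inner. The members of a link have the same multiset $\{|x|,|y_1|,\dots,|y_n|\}$, and the lower one has the smaller $x$.

Let $E_1$ be as in (2) with $s<j$ and entries $k$. We include here the type $0$ for even $d$, with $j=n$ and $k=0$. A component of $X$ shares an $so(d-1)$-type with $E_1$, so $\nu_2=\dots=\nu_{j-1}=k$ and $|\nu_j|\le k$. Moreover $-x\ge k+d/2-1-s\ge|y_j|$. After removing the fixed entries $y_2,\dots,y_{j-1}$, the two largest entries are $-x$ and $y_1$. A link must exchange them, so it is the reflection in $\theta$. For $E_1=\C^d$ and $s=2$ we have $-x\ge|y_2|$, and the same argument applies.

For odd $d$ and $E_1$ of type $0$ or spinor, $y_2,\dots,y_n$ are fixed. If $x\le0$, a link again exchanges $-x$ and $y_1$. If $x>0$, the bound on $s$ forces $x=y_i$ for some $i$. Then the terms of $\eps_0$ and $\eps_0+\eps_i$ in \eqref{e.jan} cancel, and the others vanish.

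\subsection{The other algebras of tube type}
We apply Subsection~\ref{ss.conf} to the conformal members of depth $0$. Together with \eqref{e.w}, it shows that $E_2$ has type $0$, and that $s=2$ except for $\mathfrak e_7$.

\emph{The algebra $sl(2p)$.} These members of $E_1$ are indexed by $\pi_{p-1}\le i\le\pi_1$ and $\sigma_{p-1}\le i'\le\sigma_1$, and we need $i=i'\le1$. So $E_1$ has type $0$ or that of $\g_1$, which is $\pi=\sigma=(1^{p-1})$.

Conversely, by \eqref{e.box} the components of $M(E_2)$ containing the box $(p,1)$ form a submodule $M'$. The levels in $M'\otimes E_1$ are at most $0$, so it contains no upper member. By \eqref{e.cont}, a link adds boxes of contents $1-p$ and $2-p$. In type $0$ we have $\pi=\sigma$, so it adds $(p,1)$. For the type of $\g_1$ it adds $(p,2)$ to one diagram, since $(p-1,1)$ is always present. In both cases the lower member occurs only in $M'\otimes E_1$, and Lemma~\ref{links}(a) applies.

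\emph{The algebra $\Sy$.} The members must be spinors of $so(3)$, so $E_1$ has type $\omega_1$. We exclude this by an argument that will be used again. Suppose that one module has type $k\omega_1$ with $k\ge1$, that the other has type $0$ and $t\ne1$, and that
\begin{equation}\label{e.13}
n_\beta(\Lambda_1+\Lambda_2)=1\qquad\text{for }\beta=\eps_1+\eps_3 .
\end{equation}
Induce from the module of type $0$, and let $P\subset S(\g_{-1})$ be spanned by the minors of size $n-2$. On $P$, $\g_1$ acts as a multiple of the derivative. This multiple is not zero, since the Casimir operator allows $P$ to be singular only for $t=1$.

By Pieri's rule, the tensor product of $P$ with the other module has a highest weight vector $v$ of weight $\Lambda_1+\Lambda_2-\beta-2(\eps_4+\dots+\eps_n)$. Its leading minor has rows $1,4,\dots,n$ and columns $3,4,\dots,n$, and its other minors have higher weights. So $v$ involves $f_\beta$, but no $f_{\beta'}$ with $\beta'>\beta$. Hence $\partial_\beta v$ is a non-zero highest weight vector. As $n_\beta=-1$ at $v$, this contradicts Lemma~\ref{test}. In the present case $\Lambda_1+\Lambda_2+\rho=(2,0,-1,\dots)$ and $t_2=0$, so \eqref{e.13} holds.

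\emph{The algebras $\Or$, $n$ even, and $\mathfrak e_7$.} The types of $\Or$ allowed by \eqref{e.w} are those of (B) and $\omega_1+\omega_{n-1}$. For $\mathfrak e_7$ they are $0$ and the types $\omega_1,\omega_6,\omega_2$ of width $2$. The two adjoint types have the conformal member $\wedge^2\C^d$ at depth $0$, which (2) excludes. The types $\omega_1,\omega_6$ have the member $\C^{10}$, which forces $s=2$. For the type $0$ of $\mathfrak e_7$ we get $s\le4$.

Conversely let $s=2$, and let $\alpha$ be the simple root with $(\alpha,\theta)=1$. Lemma~\ref{inner} applies unless $\nu$ has level $2$ and $(\nu,\alpha)=0$. In that case the term of $\theta$ in \eqref{e.jan} and the term of $\theta-\alpha$ both vanish, unless $\nu$ has positive labels at all neighbours of $\alpha$. We check that it never does.

For $\Or$ this would mean $\nu_1>\nu_2=\nu_3>\nu_4$. At level $2$, $\nu_1$ and $\nu_2$ are those of $\Lambda_1+\Lambda_2$, so the type is $k\omega_1$. Then $(\nu_3,\dots,\nu_n)$ comes from $S(\wedge^2\C^{n-2})$, and $\nu_3=\nu_4$. For $\mathfrak e_7$, the components of level $2$ come from $S(\C^{10})$ or $\C^{10}\otimes S(\C^{10})$. They have no label at the neighbour $\alpha_3$, which is a spinor node.

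Finally take the type $0$ of $\mathfrak e_7$ with $s\le4$. Raising $k_i$ from $l-1$ to $l$ changes $c$ by $2l-1-s+8(3-i)$. The negative changes add up to at least $-4$, and each change with $i<3$ is at least $5$. So a link changes only $k_3$, and it is inner.

\subsection{The algebras with $b>0$}
Let $r\ge2$. Both modules are pure, and we look for pairs outside (A).

Suppose first $\kappa_1=\kappa_2=0$. Truncate to the subdiagram with highest root $\gamma_r$, which is that of $sl(2p)$, of $\mathfrak O^{(n-1)}$ or of $so(10)$. Note that $\mathfrak O^{(4)}$ is the conformal algebra with $d=6$. For $sl(p+q)$ the truncated types have $\sigma=\emptyset$, so the type of $\g_1$ cannot occur. In every case both types are therefore $0$, and Lemma~\ref{trunc} gives (B).

There remains $\kappa_1>0=\kappa_2$ with $m_1=0$ and $m_2\ge1$. A member $G$ of $E_1$ has
\[
m(G)=\kappa(G)-\kappa_1-\operatorname{depth}G,
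\]
and by \eqref{e.gap} this number is $0$ or less than $-m_2$.

\emph{The algebra $sl(p+q)$.} By \eqref{e.GT}, there is a member with $m=-1$ unless $\pi=\emptyset$ and $\len\sigma=q-1$. Let $i=q-1-u(\sigma)$ be the number of parts larger than $1$. The member $(\sigma_1,\dots,\sigma_b,1)$ has $m=\min(b,i)-b-1$. Hence $m_2\le b-i=u(\sigma)-p+1$.

Conversely, in this case $z_1=1-q$, so the components of $M(E_1)$ containing the box $(q,1)$ form a submodule. Tensoring with $E_2$ does not change $\sigma$. By \eqref{e.cont}, a link adds to $\sigma$ boxes of content at most $m_2+1-q$. Any box outside $\sigma$ that can occur, other than $(q,1)$, lies beyond the first column and in one of the first $i+p$ rows. Its content is at least $2-i-p>m_2+1-q$. So Lemma~\ref{links}(a) applies.

For the last two algebras $E_2$ has type $0$. By \eqref{e.split} and Corollary~\ref{members}, it suffices to examine the members and to check that links are inner.

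\emph{The algebra $\Or$, $n$ odd.} For $k\omega_1$, the members have $m=0,-1,\dots,1-k$ and $-k-1$. So $k=m_2=1$.

For $\kappa_1=2$, purity gives $\ell_2=\ell_3$. The member $(\ell_1,\ell_2,\ell_3)$ has $m=-1$ if $\ell_1>\ell_2$, and $m=-2$ otherwise. So $\ell_1=\ell_{n-2}$ and $m_2=1$. If $\ell_{n-1}<\ell_1$ and $\ell_n\le\ell_1-2$, the member $(\ell_1,\ell_1-1,\ell_n)$ has $m=-1$. This leaves $\omega_{n-2}$ and $k\omega_{n-1}$.

For the three remaining types every member has $m=0$ or $-2$, so all pairs of members are quantizable. The last two have $s=2$, and \eqref{e.small} applies. For $\omega_1$ we have $s=3$, and Lemma~\ref{inner} applies unless $\nu+\rho=\half(5,1,-1,-3,-5,\dots)$. In that case all terms of \eqref{e.jan} vanish.

\emph{The algebra $\mathfrak e_6$.} Take Cartan products in \eqref{e.e6}. If the type contains $\omega_3$ or $\omega_5$ but is not one of them, some member has $m=-1$. For $\omega_5$ the values of $m$ are $0,-2,-5$, so $m_2=1$. For $\omega_3$ they are $0,-3$, and the member with $m=0$ has $u=3$. So $m_2\le2$.

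For $k\omega_6$ the members are generated by the vectors $v_1^iv_5^{k-i}$, and $m=0$ or $-3$. The member $v_5^k$ has $u=4$ if $k=1$, and $u=0$ otherwise. So $m_2\le2$ in the first case and $m_2=1$ in the second.

In all these cases the pairs of members are quantizable. We have $s\le3$, so that \eqref{e.small} applies, except for $\omega_3$ with $s=4$. There Lemma~\ref{inner} could fail only for a component of level $4$ with zero labels at $\alpha_2,\alpha_3,\alpha_4$. But the components of that level come from $\C^5\otimes S(\C^5)$, and have a label at $\alpha_3$ or $\alpha_4$.

\subsection{Half-integral shifts}\label{ss.half}
Now $s\notin\Z$ and $s'\in\Z_{>0}$, so $\g$ is $so(d+2)$ with $d$ odd, or $\Sy$.

\emph{The algebra $so(d+2)$.} Each component of $X$ has $2x\in\Z$ and $x-y_1\notin\Z$. By \eqref{e.jan}, $M(\nu)$ is simple for $x\le0$. For $x>0$ its radical is the simple module obtained by changing $x$ to $-x$, and its simple quotient $L(\nu)$ is a torsion module over $S(\g_{-1})$.

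Let the pair be quantizable. Let $L(\Lambda)$ be a composition factor of $M(E_1)$ that embeds in a generalized Verma module $M$. We claim that
\begin{equation}\label{e.soc}
\nu=\Lambda+\Lambda_2\text{ has }x\le0 ,
\end{equation}
and likewise with the factors exchanged. Indeed $L(\Lambda)\otimes M(E_2)$ splits, being a subquotient of $M(X)$, so it maps onto $L(\nu)$. By duality $L(\nu)$ embeds in $M\otimes M(E_2)^\vee$, which is free over $S(\g_{-1})$.

Since $\Lambda_1+\Lambda_2$ has $x=s'/2>0$, neither $L(\Lambda_i)$ embeds in such a module. In particular both $M(E_i)$ are reducible, so both first coordinates lie in $\half\Z$. As $s\notin\Z$, exactly one weight, say $\Lambda_1$, is integral. It is regular, because \eqref{e.jan} vanishes otherwise, as in Subsection~\ref{ss.conf}. A regular integral block consists of modules $M_0,\dots,M_d$, where $M_0$ has a finite-dimensional quotient, and the radical of $M_i$ is the simple quotient of $M_{i+1}$ \cite{bc}. Hence $\Lambda_1=(N\,|\,\ell)$ is dominant integral for $\g$.

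Let $x_2>0$ be the first coordinate of $\Lambda_2+\rho$. The highest weight of the radical of $M(E_1)$ has first coordinate $\ell_1-1$. Applied to the two radicals, \eqref{e.soc} gives
\[
\ell_1\le N\le x_2\le1-\ell_1 ,
\]
which is (D). Conversely, under these inequalities the radical of $M(E_1)$ tensored with $E_2$ has $x\le0$, and the quotient of $X$ by it has $x\ge x_2-N\ge0$. Lemma~\ref{links}(a) applies.

\emph{The algebra $\Sy$.} We use conformal members, with $\g^\flat=sp(4)=so(5)$. Write $\Lambda_i+\frac{n-2}2\omega=\ell^{(i)}$, so that $m_i=\ell^{(i)}_1+\half$. The members are the dominant pairs $G=(\nu_1,\nu_2)$ occurring under $gl(2)$; set $|G|=\nu_1+\nu_2$. The top member is $(\ell_1,\ell_2)$. If the type is not $0$, some member has $|G|=\ell_1+\ell_2-1$.

Let $E_1$ be the module with integer $\ell$. A pair of members has $s'=|G_1|+|G_2|+3$. By (D), if this is positive, the pair is quantizable exactly when $(G_1,|G_2|)$ is one of
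\begin{equation}\label{e.four}
((0,0),-2),\qquad((0,0),-1),\qquad((1,0),-2),\qquad((1,1),-1).
\end{equation}

Suppose the top members give the third case. Then $E_2$ is not of type $0$, and $((1,0),-3)$ occurs, which is not allowed. In the fourth case both types must be $0$, since $s'=3$ is not allowed. Truncation to $sp(2n-2)$ then gives the integer member $(-1,-1)$ with $s'=2$, which is not allowed either. So the top member of $E_1$ is $(0,0)$, and $m_1=\half$. In the second case $E_1$ has type $0$, since $((0,-1),-1)$ is not allowed.

Here the $Q_\xi$ are, up to scalars, the sums $\sum_{l\ge3}e_{il}e_{i'l}$ with $i,i'\le2$, and their terms have distinct weights. The $gl(3)$-types in a module are the dominant $\pi$ with $\ell_i\ge\pi_i\ge\ell_{i+n-3}$. Within one of them, by the Gelfand--Tsetlin formulas, $S^2\C^2$ maps a member $G'$ onto $G$ whenever both occur and $G-G'$ is $(1,1)$, or $G=(0,0)$ and $G'=(0,-2)$. Lemma~\ref{test}, applied in $Y$, thus excludes two configurations inside a $gl(3)$-type:
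\begin{itemize}
\item in $E_2$, members $G$ and $G-(1,1)$ with $|G|=-2$;
\item in $E_1$, the members $(0,0)$ and $(0,-2)$, if the top member $G_2$ of $E_2$ has $|G_2|=-2$. Indeed $(0,-2)\otimes G_2$ contains $G_2-(1,1)$, and $\g_1^\flat$ maps it non-trivially to $(0,0)\otimes G_2$.
\end{itemize}

In the first case of \eqref{e.four}, use $\pi=(\ell_1,\ell_2,\ell_n)$. We find that $E_1$ has width at most $1$ and that $E_2$ has $\ell_2=\ell_n$. This is the first alternative of (E).

In the second case, let $\ell=\ell^{(2)}$, so that $\ell_1+\ell_2=-1$ and $\ell_1-\ell_2$ is even. If $\ell_1>\ell_2>\ell_n$, the member $G=(\ell_1-1,\ell_2)$ in $\pi=(\ell_1,\ell_2,\ell_n)$ is excluded. If $\ell_1>\ell_2=\ell_n$, then \eqref{e.13} holds and $t_1=\half$, which is impossible. So $\ell_1=\ell_2$ and $m_2=0$. If $\ell_{n-1}<\ell_1$ and $\ell_n\le\ell_1-2$, the member $G=(\ell_1,\ell_1-1)$ in $\pi=(\ell_1,\ell_1-1,\ell_n)$ is excluded. This leaves the second alternative of (E).

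Conversely, in case (E) every pair of members is non-critical or appears in \eqref{e.four}. Both $M^\flat(\hat E_i)$ split. Indeed the $Q_\xi$ vanish in width at most $1$, and for the types $k\omega_1$ and $k\omega_{n-1}$ the members share one entry, whereas a link changes both. Lemma~\ref{inner} applies unless $\nu+\rho=\half(3,1,-1,\dots)$, and then all terms of \eqref{e.jan} vanish. Corollary~\ref{members} completes the proof of Theorem~\ref{main}.\qed

\section{Examples}\label{s.ex}
Once the types, the shift and the order of the two factors are fixed, each case of Theorem~\ref{main} determines $m_1$. So a critical shift admits a quantization for at most two values of $\lambda$.

We end with the operators of a bundle into itself, which is the setting of the original quantization problem.

\begin{cor}
Let $F=E$ have width $w$, and let $\delta=0$. Put $w_0=b+1$ if $\kappa(E)=0$, and $w_0=1$ otherwise. If $w\le w_0$, there is a unique equivariant quantization for every $\lambda$. If $w>w_0$, there is one if and only if $E$ is pure, $\kappa(E)=0$, $w=b+2$, and $\lambda$ is the value for which $t_1=0$.
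\end{cor}
\begin{proof}
Here $s=w-1$ and $m_1+m_2=w-b-2+\kappa(E)+\kappa(E^*)$. By the table, either both values of $\kappa$ vanish, or both are positive with sum larger than $b$. This gives criticality and case (A). Cases (B) and (C) would force $w=0$, and (D) and (E) need $s\notin\Z$.
\end{proof}

For $w=0$ we recover the result of \cite{bm} that $\delta=0$ is not critical on densities. For the symplectic algebra, the operators on $E$ have an equivariant quantization exactly when $E$ is an exterior power of $\C^n$ twisted by densities. For the conformal algebras, this holds for densities and spinors of any weight, and for self-dual and anti-self-dual forms of middle degree and weight $\lambda=0$. It holds for no other irreducible bundle.

\begin{thebibliography}{99}
\bibitem{bc} B.~D. Boe and D.~H. Collingwood, A comparison theory for the structure of induced representations, \emph{J. Algebra} 94 (1985), 511--545.
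\bibitem{bm} F. Boniver and P. Mathonet, IFFT-equivariant quantizations, \emph{J. Geom. Phys.} 56 (2006), 712--730; arXiv:math/0109032.
\bibitem{cs} A. \v Cap and J. \v Silhan, Equivariant quantizations for AHS-structures, \emph{Adv. Math.} 224 (2010), 1717--1734.
\bibitem{dlo} C. Duval, P. Lecomte and V. Ovsienko, Conformally equivariant quantization: existence and uniqueness, \emph{Ann. Inst. Fourier} 49 (1999), 1999--2029.
\bibitem{ehw} T. Enright, R. Howe and N. Wallach, A classification of unitary highest weight modules, in \emph{Representation theory of reductive groups}, Progr. Math. 40, Birkh\"auser, 1983, 97--143.
\bibitem{han} S. Hansoul, Existence of natural and projectively equivariant quantizations, \emph{Adv. Math.} 214 (2007), 832--864.
\bibitem{hum} J.~E. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Amer. Math. Soc., 2008.
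\bibitem{jan} J.~C. Jantzen, Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren, \emph{Math. Ann.} 226 (1977), 53--65.
\bibitem{kp} T. Kobayashi and M. Pevzner, Differential symmetry breaking operators II, \emph{Selecta Math.} 22 (2016), 847--911.
\bibitem{kro} J. Kroeske, \emph{Invariant bilinear differential pairings on parabolic geometries}, thesis, arXiv:0904.3311.
\bibitem{lec} P. Lecomte, On the cohomology of $sl(m+1,\mathbb R)$ acting on differential operators and $sl(m+1,\mathbb R)$-equivariant symbol, \emph{Indag. Math.} 11 (2000), 95--114.
\bibitem{lo} P. Lecomte and V. Ovsienko, Projectively equivariant symbol calculus, \emph{Lett. Math. Phys.} 49 (1999), 173--196.
\bibitem{mic} J.-P. Michel, Conformally equivariant quantization -- a complete classification, \emph{SIGMA} 8 (2012), 022.
\bibitem{mud} A. Mudrov, Contravariant form on tensor product of highest weight modules, \emph{SIGMA} 15 (2019), 026.
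\bibitem{mur} R. Murakami, Branching problem of tensoring two Verma modules and its application to differential symmetry breaking operators, arXiv:2403.19106.
\bibitem{sch} W. Schmid, Die Randwerte holomorpher Funktionen auf hermitesch symmetrischen R\"aumen, \emph{Invent. Math.} 9 (1969), 61--80.
\bibitem{sil} J. \v Silhan, Conformally invariant quantization -- towards complete classification, arXiv:0903.4798.
\bibitem{yam} H. Yamashita, Cayley transform and generalized Whittaker models for irreducible highest weight modules, \emph{Ast\'erisque} 273 (2001), 81--137.
\end{thebibliography}
\end{document}
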